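\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\kbar}{\overline{k}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Jac}{Jac}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Rational $2$-torsion in characteristic $2$ from a logarithmic derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Castryck, Streng and Testa proved that in characteristic two, a general curve whose Newton polygon satisfies a parity condition has a rational point of order $2$ on its Jacobian, unless the polygon belongs to an explicit list. We give a short proof of this theorem, with the same exceptions and the same genericity condition. The point is half the divisor of a partial derivative of the defining equation, and one logarithmic differentiation shows both that it exists and that it is non-trivial. The exceptions are found by looking at a longest row of lattice points. The proof needs no theta characteristics, no toric surfaces and no earlier classification of polygons.
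\end{abstract}

\maketitle

\section{Introduction}

Cais, Ellenberg and Zureick-Brown \cite[Thm.~4.2]{CEZB} discovered that the Jacobian of a smooth plane curve of odd degree over a finite field of characteristic $2$ nearly always has a rational point of order $2$. Castryck, Streng and Testa \cite{CST} traced this to a property of the Newton polygon, which is shared by hyperelliptic curves of odd genus and by $C_{a,b}$ curves, among others.

To state their result, let $\Delta$ be a two-dimensional convex lattice polygon. Write the line through an edge $\tau$ as $a_\tau X+b_\tau Y=c_\tau$ with coprime integers $a_\tau,b_\tau$, and consider the system
\begin{equation}\label{congs}
 a_\tau X+b_\tau Y\equiv c_\tau+1 \pmod 2 \qquad\text{for all edges $\tau$ of $\Delta$.}
\end{equation}
Call $\Delta$ \emph{exceptional} if an affine automorphism of $\ZZ^2$ takes it to one of
\begin{align*}
 T_\ell&=\conv\{(0,0),(\ell,0),(0,1)\} && (\ell\ge 1),\\
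 Q_{r,\ell}&=\conv\{(0,0),(\ell,1),(r,2),(0,1)\} && (\ell\ge3\text{ odd},\ r\text{ even},\ 0\le r<\ell),\\
 E&=\conv\{(1,0),(3,1),(0,3)\}.
\end{align*}

\begin{theorem}[{\cite[Thm.~2]{CST}}]\label{main}
Suppose that \eqref{congs} has a solution in $\ZZ^2$ and that $\Delta$ is not exceptional. Then the space of Laurent polynomials supported on $\Delta$ has a non-empty Zariski open subset $S_\Delta$, defined over $\FF_2$, such that the following holds. If $k$ is a perfect field of characteristic $2$, if $f\in S_\Delta(k)$, and if $C$ is the non-singular complete model of the curve $f=0$, then $\Jac(C)(k)$ contains a point of order $2$.
\end{theorem}

The proof in \cite{CST} obtains the point as the difference of two half-canonical divisors. One comes from the adjunction formula on a toric surface, and the other is Mumford's canonical theta characteristic \cite{Mum}. A separate computation, in which a hypothetical polynomial identity is differentiated twice, shows that they are inequivalent as soon as a suitable coefficient of $f$ is non-zero. That such a coefficient is available is deduced from Koelman's classification of polygons with collinear interior lattice points \cite{Koe} and a criterion of Haase and Schicho \cite{HS}. For ordinary curves, an argument of Ritzenthaler \cite[Rem.~14]{CST} replaces the computation by a theorem of St\"ohr and Voloch, while keeping the other steps.

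Our proof rests on the following observation, in which subscripts denote partial derivatives. In characteristic $2$ we have $f_{yy}=0$, so on the curve
\begin{equation}\label{key}
 \frac{d(f_y)}{f_y}=f_{xy}\,\frac{dx}{f_y}.
\end{equation}
If this differential is regular, then all zeros and poles of $f_y$ have even order. If it is also non-zero, then $f_y$ is not a square, and $\frac12\divi f_y$ is a point of order $2$. For example, let $f$ define a smooth plane curve of odd degree $d$. Only the monomials $x^iy^j$ with $i$ and $j$ odd contribute to $f_{xy}$, and these have $i+j\le d-1$. So $\deg f_{xy}\le d-3$, which makes \eqref{key} regular, and we get a point of order $2$ whenever $f_{xy}\ne0$.

The same reasoning works for any polygon. Section~\ref{sec:diff} proves the required regularity by comparing leading terms. Section~\ref{sec:main} finds the exceptional polygons by a direct argument and concludes. Beyond textbook facts, the only result that we quote for this is that a general Laurent polynomial is non-degenerate, which \cite{CST} quotes as well. In Section~\ref{sec:ord} we recover the statement about ordinary curves.

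Several ingredients have a history. The point that we construct is the one from \cite{CST}. Up to a monomial, $f_{xy}$ is the polynomial that appears at the end of their computation, where it is also compared with $f$ through its Newton polygon. The link between $p$-torsion and regular logarithmic differentials is classical \cite[Prop.~10]{Ser}. St\"ohr and Voloch \cite{SV} applied it to theta characteristics, and in characteristic $2$ their formula for the Cartier operator is also built on the mixed second derivative. Lemma~\ref{regular} goes back to Baker and Khovanskii; see \cite[\S2]{CDV} for arbitrary characteristic. Longest rows of lattice points were used to study polygons avoiding a sublattice by Bliznyakov and Kondratyev \cite[\S5]{BK}. The contribution of this note is to let \eqref{key} replace both half-canonical divisors and their comparison, and to prove Lemma~\ref{inside} from scratch.

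\section{Regular differentials from the Newton polygon}\label{sec:diff}

Let $k$ be a perfect field of characteristic $2$, with algebraic closure $\kbar$. For a Laurent polynomial $g$ supported on $\Delta$ and a face $\tau$ (a vertex, an edge or $\Delta$), let $g_\tau$ be the sum of the terms of $g$ with exponent in $\tau$. A polynomial
\[ f=\sum_{(i,j)\in\Delta\cap\ZZ^2}c_{i,j}x^iy^j\in k[x^{\pm1},y^{\pm1}] \]
is \emph{$\Delta$-non-degenerate} if there is no face $\tau$ for which $f_\tau$, $(xf_x)_\tau$ and $(yf_y)_\tau$ have a common zero in $(\kbar^*)^2$. Taking $\tau$ to be a vertex shows that $\Delta$ is then the Newton polygon of $f$. Non-degeneracy is preserved if we multiply $f$ by a monomial or interchange $x$ and $y$, moving $\Delta$ accordingly.

The condition is generic: there is a non-zero polynomial $\rho_\Delta\in\FF_2[c_{i,j}]$ such that $f$ is $\Delta$-non-degenerate whenever $\rho_\Delta(f)\neq0$; see \cite[\S2]{CDV} or \cite[\S2]{CV}. It is also well known that a non-degenerate $f$ is absolutely irreducible (Remark~\ref{irred} supplies a proof), so it defines a non-singular complete curve $C$. Taking $\tau=\Delta$ shows that $f_x$ and $f_y$ are not both zero on $C$.

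\begin{lemma}\label{regular}
Let $f$ be $\Delta$-non-degenerate, with $f_y\ne0$ on $C$. If $h$ is a non-zero Laurent polynomial supported on the interior of $\Delta$, then
\[ \omega=h\,\frac{dx}{xyf_y} \]
is a non-zero regular differential on $C$.
\end{lemma}

\begin{proof}
The differentials $dx$ and $dy$ are not both zero and satisfy $f_x\,dx=f_y\,dy$, so $dx\neq0$. The Newton polygon of a non-zero multiple of $f$ contains a translate of $\Delta$, and so cannot lie in the interior of $\Delta$. Hence $f\nmid h$, and $\omega\ne0$.

At a point of $C(\kbar)$ with local parameter $t$, write $x=\xi t^a+\cdots$ and $y=\eta t^b+\cdots$ with $\xi\eta\ne0$. Let $m$ be the minimum of $aX+bY$ on $\Delta$, and let $\tau$ be the face where it is attained. Every $g$ supported on $\Delta$ expands as
\[ g=g_\tau(\xi,\eta)\,t^m+\text{higher order terms}. \]
Since $f$ vanishes on $C$ we get $f_\tau(\xi,\eta)=0$. By non-degeneracy,
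\begin{equation}\label{order}
 \text{at least one of $yf_y$ and $xf_x$ has order exactly $m$.}
\end{equation}
Accordingly, write
\[ \omega=\frac{h}{yf_y}\cdot\frac{dx}{x}\qquad\text{or}\qquad \omega=\frac{h}{xf_x}\cdot\frac{dy}{y}. \]
If $(a,b)=(0,0)$, then both factors are regular. Otherwise $\tau$ lies in the boundary of $\Delta$, so $h_\tau=0$. The first factor then vanishes at our point, and the second has at most a simple pole.
\end{proof}

\begin{remark}\label{irred}
Irreducibility also follows from \eqref{order}, whose proof applies on any component of $f=0$. Write $f=FG$ over $\kbar$ with $F$ irreducible, and work on the non-singular complete model of $F=0$. There $xf_x=G\cdot xF_x$ and $yf_y=G\cdot yF_y$. At any point we have $m=m_F+m_G$, where $m_F$ and $m_G$ are the minima of $aX+bY$ on the Newton polygons of $F$ and $G$. So \eqref{order} shows that $G$ has order at most $m_G$. For each monomial $\mu$ of $G$, the function $\mu/G$ therefore has no poles, and is constant. Thus $F$ divides $\mu-c\mu'$ for some $c\in\kbar^*$ whenever $\mu\ne\mu'$ are monomials of $G$. If $G$ had more than one term, the Newton polygons of $F$ and $G$ would be parallel segments, contradicting $\dim\Delta=2$. So $G$ is a unit.
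\end{remark}

\section{Proof of the main theorem}\label{sec:main}

An edge $\tau$ contains two consecutive lattice points, and these represent both solutions of $a_\tau X+b_\tau Y\equiv c_\tau\pmod 2$. This gives a reformulation that does not depend on coordinates:
\begin{quote}
\emph{a lattice point solves \eqref{congs} if and only if it is not congruent modulo $2$ to any lattice point on the boundary of $\Delta$.}
\end{quote}
We first reprove \cite[Lem.~9]{CST}.

\begin{lemma}\label{inside}
Under the hypotheses of Theorem~\ref{main}, some solution of \eqref{congs} lies in $\Delta$.
\end{lemma}

\begin{proof}
The solutions form a non-empty union of classes modulo $2$, so we may assume that $\Delta$ misses one of the four classes. We show that $\Delta$ then contains a solution or is exceptional. In this proof a \emph{point} is a lattice point of $\Delta$. Note that the midpoint of two congruent points is again a point.

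Let $\ell+1$ be the largest number of collinear points. If $\ell=1$, then no two points are congruent, so there are only three and $\Delta$ is equivalent to $T_1$. Assume that $\ell\ge2$, and choose coordinates in which the points on the axis $Y=0$ are $(0,0),\dots,(\ell,0)$. We make two observations.

\smallskip
(i) \emph{All points with odd $Y$ are congruent, and each of the lines $Y=\pm1$ carries at most one point.} Indeed, both classes with even $Y$ occur on the axis, so the missing class has odd $Y$. Two points on one line $Y=\pm1$ would give two adjacent points, which are not congruent.

\smallskip
(ii) \emph{If there is a point $(p,q)$ with $q\ge2$, then $\ell=2$, and $(p,q)$ is the reflection of $(1,0)$ in the point on $Y=1$. The same holds below the axis.} To see this, apply a shear $(X,Y)\mapsto(X+nY,Y)$ to arrange that $1\le p\le q$. The triangle with vertices $(0,0),(\ell,0),(p,q)$ meets $Y=1$ in the segment
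\[ \frac pq\le X\le\frac{p+\ell(q-1)}{q}. \]
This contains $X=1$, so by (i) it does not contain $X=2$. Hence $p+\ell(q-1)<2q$, which forces $p=1$ and $\ell=2$. Now $(1,0),\dots,(1,q)$ are collinear points, so $q=2$.

\smallskip
Suppose first that all points have $|Y|\le1$. If only one is off the axis, then $\Delta$ is equivalent to $T_\ell$. Otherwise there are two, and after a shear they are $(0,-1)$ and $(r,1)$, with $r$ even by (i). Their midpoint gives $0\le r\le2\ell$. The map $(X,Y)\mapsto(\ell(Y+1)-X,Y)$ replaces $r$ by $2\ell-r$, so we may take $r\le\ell$. If $\ell$ is odd, then $\Delta$ is a translate of $Q_{r,\ell}$. If $\ell$ is even, then the boundary points $(0,0),(\ell,0),(0,-1),(r,1)$ all have even $X$, so $(1,0)$ is a solution.

In the remaining case, (ii) lets us assume that $\ell=2$ and that the points above the axis are $(1,1)$ and $(1,2)$. If there are none below, then all boundary points have even $Y$, so $(1,1)$ is a solution. Otherwise (i) and (ii) give a point $(s,-1)$ with $s$ odd. Its midpoint with $(1,1)$ shows that $s\in\{-1,1,3\}$, and $s=1$ would give four collinear points. By the symmetry $X\mapsto2-X$ we may take $s=3$. By (ii) the only possible further point is $(5,-2)$, which is ruled out because its midpoint with $(1,2)$ is $(3,0)$. So $\Delta=\conv\{(0,0),(1,2),(3,-1)\}$, and $(X,Y)\mapsto(Y+1,X)$ takes this to $E$.
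\end{proof}

Choose a solution $(i_0,j_0)\in\Delta$ and define $S_\Delta$ by $c_{i_0,j_0}\rho_\Delta\ne0$. This is a non-empty open set defined over $\FF_2$. The argument below applies to every $\Delta$-non-degenerate $f$ that has a non-zero coefficient at some solution of \eqref{congs}, which is exactly the genericity condition of \cite[\S3]{CST}.

\begin{proof}[Proof of Theorem~\ref{main}]
Multiply $f$ by a monomial so that $(i_0,j_0)=(1,1)$, and interchange $x$ and $y$ if necessary so that $f_y\ne0$ on $C$. The polynomial
\[ h=xyf_{xy}=\sum_{i,j\text{ odd}}c_{i,j}x^iy^j \]
is non-zero because $c_{1,1}\neq 0$. It is supported on the interior of $\Delta$ because $(1,1)$ solves \eqref{congs}. Since $f_{yy}=0$ we have $d(f_y)=f_{xy}\,dx$, so by Lemma~\ref{regular} the differential
\[ \frac{d(f_y)}{f_y}=h\,\frac{dx}{xyf_y} \]
is regular and non-zero.

Its residue at a point of $C(\kbar)$ is the order of $f_y$ at that point, taken modulo $2$. All these orders are therefore even, say $\divi f_y=2D$. The divisor $D$ has degree $0$ and is Galois invariant, and $k$ is perfect, so $D$ defines a point of $\Jac(C)(k)[2]$. If this point were trivial, then $D=\divi w$ for some $w\in\kbar(C)^*$. Then $f_y$ would be a constant multiple of $w^2$, giving $d(f_y)=0$, a contradiction.
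\end{proof}

\section{Connections with ordinary curves}\label{sec:ord}

The identity \eqref{key} also shows quickly that the condition on the coefficients is automatic for ordinary curves, as was proved in \cite[Cor.~13]{CST}.

\begin{corollary}
Let $\Delta$ be as in Theorem~\ref{main}, and let $f$ be $\Delta$-non-degenerate over a perfect field $k$ of characteristic $2$. If $C$ is ordinary, then $\Jac(C)(k)$ contains a point of order $2$.
\end{corollary}

\begin{proof}
By Lemma~\ref{inside} we may assume, as before, that $(1,1)$ is a solution of \eqref{congs} in the interior of $\Delta$ and that $f_y\neq0$ on $C$. Lemma~\ref{regular} with $h=xy$ shows that $dx/f_y$ is regular and non-zero. If the polynomial $f_{xy}$ were zero, then $d(f_y)=0$, so $dx/f_y=d(x/f_y)$ would be exact. This is impossible, because the Cartier operator kills exact differentials and is injective on the regular differentials of an ordinary curve. Hence $c_{i,j}\ne0$ for some odd $i$ and $j$, and the proof of Theorem~\ref{main} applies.
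\end{proof}

\begin{thebibliography}{CEZB}

\bibitem[BK]{BK} N.~Bliznyakov, S.~Kondratyev, \emph{Existence of sublattice points in lattice polygons}, arXiv:1606.00853 (2016)

\bibitem[CEZB]{CEZB} B.~Cais, J.~Ellenberg, D.~Zureick-Brown, \emph{Random Dieudonn\'e modules, random $p$-divisible groups, and random curves over finite fields}, J.\ Inst.\ Math.\ Jussieu \textbf{12}, pp.~651--676 (2013)

\bibitem[CDV]{CDV} W.~Castryck, J.~Denef, F.~Vercauteren, \emph{Computing zeta functions of nondegenerate curves}, Int.\ Math.\ Res.\ Pap.\ \textbf{2006}, pp.~1--57 (2006)

\bibitem[CST]{CST} W.~Castryck, M.~Streng, D.~Testa, \emph{Curves in characteristic $2$ with non-trivial $2$-torsion}, arXiv:1402.3241 (2014)

\bibitem[CV]{CV} W.~Castryck, J.~Voight, \emph{On nondegeneracy of curves}, Algebra \& Number Theory \textbf{3}(3), pp.~255--281 (2009)

\bibitem[HS]{HS} C.~Haase, J.~Schicho, \emph{Lattice polygons and the number $2i+7$}, Amer.\ Math.\ Monthly \textbf{116}(2), pp.~151--165 (2009)

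\bibitem[Koe]{Koe} R.~Koelman, \emph{The number of moduli of families of curves on toric surfaces}, Ph.D.\ thesis, Katholieke Universiteit Nijmegen (1991)

\bibitem[Mum]{Mum} D.~Mumford, \emph{Theta characteristics of an algebraic curve}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup.\ \textbf{4}(2), pp.~181--192 (1971)

\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium Internacional de Topolog\'{\i}a Algebraica, Mexico City, pp.~24--53 (1958)

\bibitem[SV]{SV} K.-O.~St\"ohr, J.~F.~Voloch, \emph{A formula for the Cartier operator on plane algebraic curves}, J.\ Reine Angew.\ Math.\ \textbf{377}, pp.~49--64 (1987)

\end{thebibliography}

\end{document}
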